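\documentclass[oneside,reqno,11pt]{amsproc}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[A non-classical critical point in $d=1$]
{A non-classical liquid-vapor critical point\\ in $d=1$ hard rod fluids with long range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider hard rods on the line with a pair potential whose attractive tail decays as $|x-y|^{-2+\al}$, $0<\al<1$. We prove that, for a generic short range part, the liquid-vapor transition ends at a critical point where the density jump vanishes. For every short range part and at every critical point, the exponent of the critical isotherm satisfies $\delta\ge(2-\al)/\al$, and the largest variance of the particle number on that isotherm has growth exponent exactly $2-\al$. The van der Waals value $\delta=3$ is therefore wrong when $\al<1/2$. The proofs use no symmetry between the phases, no ferromagnetic inequality and no small parameter.

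\medskip\noindent
Key words: Hard rods, long range interactions, Critical point, Critical exponents, Reflection positivity
\end{abstract}
\maketitle

\section{Introduction}

The theory of van der Waals predicts that liquid and vapor coexist at low temperature, and that they merge at a critical point. There the density should vary as the power $1/\delta$ of the chemical potential, with $\delta=3$. Real fluids have a critical point, but with a larger $\delta$. They are believed to share the exponents of the Ising model, although they lack its symmetry.

The rigorous results on identical particles in the continuum mostly concern coexistence. Kac, Uhlenbeck and Hemmer, \cite{KUH}, and Lebowitz and Penrose, \cite{LP}, derived the van der Waals theory in the limit of infinite range. For a fixed interaction, first order transitions have been proved with four body forces, \cite{LMP}, with pair forces adapted to a partition into boxes, \cite{HJLP}, and with specially constructed radial potentials, \cite{OA}. In $d=1$ Johansson, \cite{J1,J2}, proved phase separation at low temperature for rods with a slowly decaying attraction. Cassandro, Ferrari, Merola and Presutti, \cite{CFMP}, introduced their triangle contours as a first step toward a theory of such fluids. We are not aware of a proof of non-classical critical behavior for any one-component continuum fluid with a pair potential.

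For the Ising chain with couplings $|x-y|^{-2+\al}$, the theory of Fisher, Ma and Nickel, \cite{FMN}, predicts a variance $L^{2-\al}$ for the critical magnetization of an interval of length $L$, and $\delta=\max\{3,(2-\al)/\al\}$. Classical exponents for $\al>1/2$ are proved in \cite{AF}, and non-classical ones for weakly coupled spin models with $\al$ slightly below $1/2$ in \cite{Sl}. For long range percolation, B\"aumler and Berger, \cite{BB}, proved $\delta\ge(2-\al)/\al$ and, in combination with \cite{Hu}, identified the exponent of the two point function. We obtain the analogues of these last two results for fluids. The symmetry and the monotonicity used in those papers are absent here, and even the existence of a critical point has to be proved.

Fix $\al\in(0,1)$, $A>0$ and $\kappa\in(0,1-\al)$. A finite configuration $q\subset\R$ has $N(q)$ particles and energy
\begin{equation}\label{1.1}
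H(q)=\sum_{\{x,y\}\subset q}v(|x-y|),\qquad
v(r)=\begin{cases}+\infty& r<1,\\ -A\,r^{-2+\al}+u(r)& r\ge1.\end{cases}
\end{equation}
The short range part $u$ is any element of the Banach space $\cB$ of continuous functions on $[1,\infty)$ with $r^{2+\kappa}u(r)\to0$, normed by $\|u\|=\sup r^{2+\kappa}|u(r)|$. We call $v$ \emph{smooth} if it is $C^2$ on $[1,\infty)$ and $v''(r)=O(r^{\al-4})$. Examples are the pure power law and the Kac potentials $-\gamma(1+\gamma r)^{-2+\al}$, $\gamma>0$.

With $dq=\sum_n dx_1\cdots dx_n/n!$, the pressure is
\[
p(\beta,\la)=\lim_{L\to\infty}\frac1L\log Z_L,\qquad Z_L=\int_{q\subset[0,L]}e^{\la N(q)-\beta H(q)}\,dq .
\]
Both $p$ and the chemical potential $\la$ are measured in units of the temperature. Let $\rho^-\le\rho^+$ be the left and right derivatives of $p$ in $\la$. We call $(\beta,\la)$ a \emph{coexistence point} if $\rho^-<\rho^+$. A \emph{critical point} is a limit of coexistence points at which $\rho^-=\rho^+$. By convexity, the density jumps tend to zero on approaching it. The isotherm through $(\beta,\la)$ is described by
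\begin{equation}\label{1.2}
\omega(h)=\rho^+(\beta,\la+h)-\rho^-(\beta,\la-h),\qquad h>0 .
\end{equation}

We will prove the following.
\begin{itemize}
\item[(a)] For $u$ in a dense $G_\delta$ subset of $\cB$ there is a critical point $(\beta_c,\la_c)$, and there is coexistence at every $\beta>\beta_c$ (Theorem \ref{thm5}).
\item[(b)] For every $u\in\cB$ and at every critical point,
\begin{equation}\label{1.3}
\limsup_{h\downarrow0}h^{-\theta}\omega(h)=\infty\qquad\text{for all }\theta>\frac{\al}{2-\al}
\end{equation}
(Theorem \ref{thm4}). Thus if $\omega(h)=h^{1/\delta+o(1)}$, then $\delta\ge(2-\al)/\al$. This is the conjectured value for $\al<1/2$, and it is larger than $3$.
\item[(c)] For every $u\in\cB$ and at every critical point, the largest variance of the number of particles in $[0,L]$, over the nearby homogeneous states of the critical isotherm, has upper growth exponent exactly $2-\al$ (Theorem \ref{thm4b}).
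\end{itemize}
In particular, for Kac potentials with $\al<1/2$ the classical critical isotherm occurs for no $\gamma>0$, although it is exact in the limit $\gamma\to0$.

A rough computation explains the threshold in \eqref{1.3}. If $\omega(h)\approx h^\theta$, the particle number in an interval of length $L$ should fluctuate by $L^{\xi}$, $\xi=1/(1+\theta)$. Two such fluctuations at distance $L$ have mutual energy $L^{2\xi-2+\al}$, which is small exactly when $\theta>\al/(2-\al)$. The fluid then behaves like a short range system in one dimension, and it cannot be close to a phase transition.

In Section \ref{sec2} we show that the chessboard and infrared bounds of \cite{FILS} hold up to constants, although the fluid is not reflection positive. In \cite{HJLP} reflection positivity is obtained by removing the short range forces between boxes from the model. Here we remove them only at the reflection points, which in $d=1$ has a bounded cost.

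In Section \ref{sec3} we prove condensation. This is a version of Johansson's theorem, which we need for all $u$ and locally uniformly in $u$. The use of an infrared bound to forbid an interval of densities follows \cite{BC}.

Section \ref{sec4} contains the main argument and the proofs of (b) and (c). It uses a two-replica cluster representation of the type introduced in \cite{CMR}.

In Section \ref{sec5} we prove (a). The generic statement rests on the convex analysis of the Gibbs phase rule, \cite{Is}, and on the fact that an oscillating pair potential detects three body correlations.

Some questions remain open. We prove no upper bound on $\delta$, and we do not treat $\al=0$. For a given smooth potential we construct an endpoint of coexistence where \eqref{1.3} holds, but we do not exclude that a whole continuum of pure phases is present there. We exclude this only for generic $u$.

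\section{Periodic states and reflection bounds}\label{sec2}

\subsection{Periodic states}
We write
\[
v=w-J,\qquad J(r)=A(1+|r|)^{-2+\al},\qquad a=\int_\R J ,
\]
so that $w$ contains the hard core and $|w(r)|\le Cr^{-2-\kappa}$ for $r\ge1$. The constants $C,c>0$ depend only on $\al,A,\kappa$ and on an upper bound for $\|u\|$. Constants $K$ may depend on other fixed data, and are locally uniform in $(\beta,\la,u)$. The number of particles in $I$ is $N(I)$.

A half-open unit interval holds at most one particle. Hence a particle interacts with all the others by at most $C$, and the sum of $|w|$ over the pairs which straddle a given point is at most $C$. An interval of length $L\ge1$ interacts with its complement by at most $CL^\al$. For the same reason, in any Gibbs measure,
\begin{equation}\label{2.0}
\text{Prob}\,(\text{an open unit interval is empty}\mid\text{its exterior})\ge(1+e^{\la+C\beta})^{-1}.
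\end{equation}
Dividing the line into unit intervals, and using only every second one for the lower bound, we get
\begin{equation}\label{2.1}
\tfrac12\log(1+e^{\la-C\beta})\le p\le\log(1+e^{\la+C\beta}).
\end{equation}
By convexity this implies
\begin{equation}\label{2.1b}
\rho^+\le e^{\la+1+C\beta},\qquad\qquad \rho^->1/4\ \text{ if }\ \la\ge C(1+\beta).
\end{equation}

Since boundary energies are $o(L)$, the following facts are standard, see \cite{Is,Ru}. The restriction of a DLR measure $\nu$ to $[0,L]$ satisfies
\begin{equation}\label{2.2}
d\nu/dq\le\exp\{\la N-\beta H-pL+o(L)\}.
\end{equation}
If $\nu$ is translation invariant, the random density $\varrho=\lim N([0,L])/L$ exists, and by \eqref{2.2} it lies in $[\rho^-,\rho^+]$ almost surely. By \eqref{2.2} and Jensen's inequality, $\nu$ is also \emph{tangent} to the pressure: if $\la N-\beta H$ depends linearly on some parameters, the mean values per unit length of their coefficients form a subgradient of $p$.

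On the circle $\R/T\mathbb Z$ we use the periodized potentials $v_T(x)=\sum_nv(|x+nT|)$, and likewise $w_T$, $J_T$. We call $\mu_T$ the Gibbs measure and $e^{Tp_T}$ the partition function. The functions $p_T$ are locally Lipschitz in $(\beta,\la,u)$, uniformly in $T$, and converge to $p$.

A \emph{periodic state} at $(\beta,\la,u)$ is a limit, on all bounded local observables, of measures $\mu_{T_n}$ with $T_n\to\infty$ and with parameters converging to $(\beta,\la,u)$. The local densities are uniformly bounded, so this convergence takes place in a compact metrizable space. Periodic states are translation invariant DLR measures, and limits of periodic states are periodic states.

A periodic state is \emph{homogeneous} if $\varrho$ is almost surely constant. There is always a homogeneous state of density $\rho^+$. Indeed, a limit of periodic states at $\la_n\downarrow\la$ has mean density $\rho^+$, while $\varrho\le\rho^+$. The same holds for $\rho^-$. In particular there are distinct DLR measures at a coexistence point.

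\subsection{Reflection bounds}
We regard $q$ as a sum of unit point masses, and write $\langle\cdot,\cdot\rangle$ for the pairing on the circle. Let
\[
\cL g=ag-J_T*g,\qquad b=C(1+\beta+\max\{\la,0\}),
\]
with $C\ge1$ large enough.

\begin{lemma}\label{lem2}
Let $T\ge4$ and let $g$ be a step function on the circle, with $|g|\le1$ and with $s(g)$ discontinuities. Then
\begin{align}
\log\mu_T\big(e^{\langle q,g\rangle}\big)&\le b\,s(g)+\int\big[p_T(\beta,\la+g(x))-p_T(\beta,\la)\big]dx,\label{2.3}\\
\log\mu_T\big(e^{\beta\langle q,\cL g\rangle}\big)&\le b\,s(g)+\tfrac\beta2\langle g,\cL g\rangle .\label{2.4}
\end{align}
\end{lemma}

\begin{proof}
In either case let $F(g)$ be the left hand side minus the last term on the right, and let $Z(g)=e^{Tp_T+F(g)}$. Note that $F(g)=0$ for constant $g$. We have the identity
\[
\tfrac12\langle q,J_T*q\rangle+\langle q,\cL g\rangle-\tfrac12\langle g,\cL g\rangle
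=\tfrac12\langle q-g,J_T*(q-g)\rangle+a\langle q,g\rangle-\tfrac a2\langle g,g\rangle .
\]
Hence, for suitable real functions $\chi_1,\chi_2$,
\[
Z(g)=\int dq\,\exp\Big\{-\beta\sum_{\{x,y\}\subset q}w_T(x-y)+\tfrac\beta2\langle\phi,J_T*\phi\rangle+\langle q,\chi_1(g)\rangle+\int\chi_2(g)\Big\},
\]
where $\phi=q$ in the first case and $\phi=q-g$ in the second.

Cut the circle into two halves at $x_0$ and $x_0+T/2$. Define $\tilde Z(g)$ by forbidding particles at distance less than $1/2$ from these two points, and by dropping the terms $w_T$ between different halves. Up to a constant factor, $Z(g)$ is the partition function in an external field bounded by $1+2a\beta$. By the argument for \eqref{2.0} and the bound on $w$ across a point,
\[
|\log\tilde Z(g)-\log Z(g)|\le b/3 .
\]

In $\tilde Z$ the halves interact only through $\exp\{\beta\iint J_T(y+y')\phi^+(dy)\phi^-(dy')\}$. Here $\phi^\pm$ are the restrictions of $\phi$ to the two halves, and $y,y'\in[0,T/2]$ are the distances from $x_0$. Now
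\[
J_T(y+y')=\sum_{n\ge0}\Big[J(y+y'+nT)+J\big((\tfrac T2-y)+(\tfrac T2-y')+nT\big)\Big],
\]
and $J(r)$ is a positive mixture of exponentials $e^{-mr}$. So this kernel is positive semidefinite, and the interaction factor is a positive semidefinite kernel in $(\phi^+,\phi^-)$. By Cauchy--Schwarz, $\tilde Z(g)^2\le\tilde Z(g^+)\tilde Z(g^-)$, where $g^\pm$ are the reflection symmetric functions which agree with $g$ on one half. Therefore
\[
F(g)\le\tfrac23b+\tfrac12\big[F(g^+)+F(g^-)\big].
\]

If $g$ is not constant, take for $x_0$ one of its discontinuities. Then $s(g^+)+s(g^-)\le2s(g)-2$, so $\Phi=F-bs$ satisfies $\Phi(g)\le\max_\pm\Phi(g^\pm)-b/3$. For fixed $T$ the supremum of $\Phi$ over step functions with $|g|\le1$ is finite. It cannot be approached by non constant functions, and so it equals $0$.
\end{proof}

\subsection{Density fluctuations}

\begin{prop}\label{prop2}
For any periodic state $\nu$ and any $L\ge1$,
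\begin{equation}\label{2.5}
\nu\big([N([0,L])-\varrho L]^2\big)\le C(b/\beta)^2L^{2-\al}.
\end{equation}
In particular, limits of homogeneous states, with parameters converging to a point with $\beta>0$, are homogeneous.
\end{prop}

\begin{proof}
Let $\ell\ge1$ and apply \eqref{2.4} to $g=\pm\ell^{-\al/2}\mathbf 1_{[0,\ell]}$, for which $\langle g,\cL g\rangle\le C$. The variable
\[
X=aN([0,\ell])-\int J(y)N([y,y+\ell])\,dy
\]
is a uniform limit of local observables. Letting $T\to\infty$ we get $\nu(\exp\{\beta\ell^{-\al/2}|X|\})\le2e^{2b+C\beta}$, and hence $\nu(X^2)\le C(b/\beta)^2\ell^\al$.

Let $\Sigma$ be the spectral measure of $q$, so that $\nu(|\langle q,f\rangle|^2)=\int|\hat f|^2d\Sigma$. Then
\[
\nu(X^2)=\int(a-\hat J(k))^2\,\frac{4\sin^2(k\ell/2)}{k^2}\,\Sigma(dk).
\]
For $|k|\le1$ we have $a-\hat J(k)=\int J(x)(1-\cos kx)\,dx\ge c|k|^{1-\al}$. Therefore
\[
\Sigma\big(\tfrac1{2\ell}\le|k|\le\tfrac1\ell\big)\le C(b/\beta)^2\ell^{-\al}.
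\]
Integrating $\nu(N([0,y])^2)\le1$ over $y\in(0,1)$ gives $\int_{|k|>1}k^{-2}\Sigma(dk)\le C$. By the mean ergodic theorem, subtracting $\varrho L$ removes the atom of $\Sigma$ at $0$. The left hand side of \eqref{2.5} is thus at most
\[
\int_{k\ne0}\min\{L^2,4k^{-2}\}\,\Sigma(dk)\le C+C(b/\beta)^2\sum_{j\ge0}2^{-j\al}\min\{L^2,4^j\},
\]
which proves \eqref{2.5}. When $\varrho$ is a constant, \eqref{2.5} concerns a local observable and passes to limits. This gives the last statement.
\end{proof}

\section{Condensation}\label{sec3}

At low temperature the particles leave few long gaps between them. A state of small but not tiny density must then alternate long empty stretches with long dense ones, and Proposition \ref{prop2} forbids this.

\begin{thm}\label{thm3}
For any $u\in\cB$ there is $\rho_*\in(0,1/4)$ with the following property. For any $\eps\in(0,\rho_*)$ there are $\beta_1$ and a neighborhood of $u$ such that, for all potentials in the neighborhood and all $\beta\ge\beta_1$, there is $\la$ with
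\[
\rho^-(\beta,\la)<\eps,\qquad\rho^+(\beta,\la)>\rho_* .
\]
\end{thm}

A \emph{gap} is the interval between two consecutive particles.

\begin{lemma}\label{lem3}
There are $R_0\ge1$, $R\ge2R_0+2$ and $c_0>0$, uniform on bounded sets of $\cB$, such that $v\le0$ on $[R_0,\infty)$ and the following holds. If a gap of length $g\ge R$ in a finite configuration is shortened to $R_0$, by translating all the particles on one side, then the energy decreases by at least $c_0$.
\end{lemma}

\begin{proof}
Only the pairs across the gap matter. Let $r$ be the new distance of such a pair, so that the old one is $r+g-R_0$. The terms $w$ at the old distances, and those at new distances $r>g$, add up to at most $Cg^{-\kappa}$ in absolute value. Each term $-J$ decreases. If $r\le g$, the old distance is at least $3r/2$, so $-J$ decreases by at least $cJ(r)$. This exceeds $2|w(r)|$ if $R_0$ is large. Since one pair has $r=R_0$, the energy decreases by at least $cJ(R_0)/2-Cg^{-\kappa}$. It remains to take $R$ large.
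\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Call a gap \emph{long} if its length is at least $R$, and let $G(q)$ be the number of long gaps. With $e_*=\inf H(q)/N(q)$, Lemma \ref{lem3} gives
\begin{equation}\label{3.1}
H\ge e_*N+c_0G .
\end{equation}

Let $\eta>0$. By Lemma \ref{lem3} there is a configuration with some number $n$ of particles, without long gaps, and with $H\le(e_*+\eta)n$. By continuity, $H\le(e_*+2\eta)n$ on a set of positive measure of $n$ particle configurations in $[0,nR-R_0]$. On the same set $H\le(e_*+3\eta)n$ for all potentials close to $u$, each with its own $e_*$. Divide the line into intervals of length $nR$, and put such configurations in a fraction $\rho R$ of them. The interaction between different intervals is nonpositive, so
\begin{equation}\label{3.2}
p\ge\rho(\la-\beta e_*)-3\beta\eta-K_\eta,\qquad0\le\rho\le1/R,
\end{equation}
with $K_\eta\ge0$ independent of $\beta$ and $\la$.

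Set $\rho_*=1/(2R)$, and suppose that $\nu$ is a homogeneous state with $\beta\ge1$ and density $\rho\in[\eps,\rho_*]$. Let $\gamma=(2+K_\eta+3\beta\eta)/(\beta c_0)$. The measure $dq$ on $[0,L]$ has total mass $e^L$. By \eqref{2.2}, \eqref{3.1} and \eqref{3.2}, the configurations in $[0,L]$ with $N=\rho L+o(L)$ and $G\ge\gamma L$ have probability at most $e^{-L+o(L)}$. Hence the mean number of long gaps per unit length is at most $\gamma$.

Take $\ell\ge4R$. With probability at least $1-2\gamma\ell$, the interval $[0,\ell]$ contains no endpoint of a long gap. It is then either empty, or it holds at least $\ell/R-1$ particles. In both cases $|N([0,\ell])-\rho\ell|\ge\eps\ell/2$. On the other hand $b/\beta\le C$ by \eqref{2.1b}, so \eqref{2.5} yields
\[
1-2\gamma\ell\le C\eps^{-2}\ell^{-\al}.
\]
This is false if we choose first $\ell$ large, then $\eta$ small, and then $\beta\ge\beta_1$ large.

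Thus for $\beta\ge\beta_1$ neither $\rho^-$ nor $\rho^+$ takes values in $[\eps,\rho_*]$. By \eqref{2.1b} there is $\la$ with $\rho^-\le\rho_*\le\rho^+$, and this $\la$ has the required property.
\end{proof}

\section{Replicas and critical exponents}\label{sec4}

The next theorem says that an isotherm which is slightly more regular than the threshold at one point has bounded compressibility around that point, even after a small change of the parameters.

\begin{thm}\label{thm4}
Suppose that at $(\beta_0,\la_0,u_0)$ we have $\omega(h)=O(h^\theta)$ as $h\downarrow0$, for some $\theta>\al/(2-\al)$. Then in a neighborhood of $(\beta_0,\la_0,u_0)$ the density $\partial p/\partial\la$ exists and is uniformly Lipschitz in $\la$. Consequently \eqref{1.3} holds at every limit of coexistence points.
\end{thm}

The proof occupies the next three subsections.

\subsection{Cells and their couplings}
Let $\xi=1/(1+\theta)$. The assumption on $\theta$ allows us to fix $\zeta$ with
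\[
\xi<\zeta<1-\al/2 .
\]
Since $\omega\le1$, there is $M$ such that $\omega(h)\le Mh^\theta$ for all $h$. Let $L\ge2$ be an integer, to be chosen at the end. In a neighborhood of $(\beta_0,\la_0,u_0)$, which depends on $L$, and for all large $T$, we have
\begin{equation}\label{4.1}
p_T(\beta,\la+t)+p_T(\beta,\la-t)-2p_T(\beta,\la)\le M|t|^{1+\theta}+1/L,\qquad|t|\le1 .
\end{equation}
Indeed, the same difference for $p$ at $(\beta_0,\la_0,u_0)$ is at most $|t|\,\omega(|t|)$. In the rest of the proof the constants do not depend on $L$ and $T$.

Take $T$ a large multiple of $L$ and divide the circle into the cells $\Lambda_j=[jL,(j+1)L)$. We write $|i-j|$ for the cyclic distance between indices. Let $q,q'$ be independent replicas with law $\mu_T$. Set $D(I)=N(I)-N'(I)$, and let $d_j$ be the restriction of $q-q'$ to $\Lambda_j$. Define
\[
Y_j=1+\max_I|D(I)|\,|I|^{-\zeta},
\]
where $I$ ranges over the initial and final segments of $\Lambda_j$ of positive integer length.

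\begin{lemma}\label{lem4a}
For any set $S$ of cells, $\ \E\exp\{\frac12\sum_{j\in S}Y_j\}\le K^{|S|}$.
\end{lemma}

\begin{proof}
Choose a segment $I_j$ and a sign for each $j\in S$, and let $g=\sum_j\pm|I_j|^{-\xi}\mathbf 1_{I_j}$. We apply \eqref{2.3} to $g$ for the first replica and to $-g$ for the second. By \eqref{4.1},
\begin{equation}\label{4.2}
\E\exp\Big\{\sum_{j\in S}\pm D(I_j)|I_j|^{-\xi}\Big\}\le e^{(4b+M+1)|S|}.
\end{equation}
For $x,y\ge1$ we have $xy\ge(x+y)/2$. Using this with $x=|D(I)||I|^{-\zeta}$ and $y=|I|^{\zeta-\xi}$ we get
\[
e^{Y_j/2}\le e+e\sum_{I,\pm}\exp\{-\tfrac12|I|^{\zeta-\xi}\}\,\exp\{\pm D(I)|I|^{-\xi}\}.
\]
The sum of the coefficients is bounded uniformly in $L$. We multiply over $j\in S$, expand, and apply \eqref{4.2} to the subsets of $S$.
\end{proof}

A point is \emph{free} if neither replica has a particle at distance less than $1/2$ from it. If two cells are not adjacent, or if their common endpoint is free, we define their coupling as
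\[
Q_{ij}=-\frac\beta2\iint v_T(x-y)\,d_i(dx)\,d_j(dy).
\]

\begin{lemma}\label{lem4b}
For adjacent cells with a free common endpoint, $|Q_{ij}|\le KY_iY_j$. For $|i-j|\ge2$,
\[
|Q_{ij}|\le\eps_L|i-j|^{\al-2}\,Y_iY_j,\qquad\text{where }\eps_L\to0\text{ as }L\to\infty .
\]
\end{lemma}

\begin{proof}
It suffices to consider two cells on the line, since the bounds can then be summed over the periodic images. The contribution of $w$ is at most $K$ for adjacent cells, and at most $KL^{-\kappa}|i-j|^{-2-\kappa}$ otherwise.

Let $g=(|i-j|-1)L$ be the distance between the cells. Let $D_i(x)$ be the value of $D$ on the part of $\Lambda_i$ within distance $x$ of the endpoint facing $\Lambda_j$, and define $D_j(y)$ similarly. Then $|D_i(x)|\le Y_i(1+x\wedge L)^\zeta$. Writing $J$ as a double integral of $J''\ge0$, we have
\begin{equation}\label{4.3}
\iint J(x-y)\,d_i(dx)\,d_j(dy)=\int_0^\infty\!\!\int_0^\infty J''(g+x+y)D_i(x)D_j(y)\,dx\,dy .
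\end{equation}
For $g=0$ this is bounded by
\[
CY_iY_j\int_0^\infty(1+r)^{\al-3+2\zeta}\,dr\le KY_iY_j,
\]
because $2\zeta<2-\al$. For $g\ge L$ it is bounded by
\[
Y_iY_j(1+L)^{2\zeta}J(g)\le CL^{2\zeta-2+\al}|i-j|^{\al-2}Y_iY_j .\qedhere
\]
\end{proof}

\subsection{Exchange clusters}
Given $(q,q')$, we declare each bond $\{i,j\}$ open, independently, with probability $1-\exp\{-2\max(Q_{ij},0)\}$. A bond between adjacent cells whose common endpoint is not free is always open. We write $i\leftrightarrow j$ if $i$ and $j$ are in the same open cluster.

\begin{lemma}\label{lem4c}
$\E\big[D(\Lambda_i)D(\Lambda_j);\ i\not\leftrightarrow j\big]=0$.
\end{lemma}

\begin{proof}
Fix a set $S$ with $i\in S$, $j\notin S$. The cluster of $i$ can be $S$ only if all the endpoints which separate $S$ from its complement are free. On such pairs $(q,q')$, exchange the two replicas inside the cells of $S$. This involution preserves $dq\,dq'$, the hard core condition and $q+q'$. It changes the sign of $Q_{kl}$ for $k\in S$, $l\notin S$, and it preserves the other couplings.

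The exponent $\la(N+N')-\beta[H(q)+H(q')]$ is the sum of an invariant term and of $\sum_{k\in S,\,l\notin S}Q_{kl}$. The conditional probability that the bonds inside $S$ connect $S$ is invariant. Finally, a closed bond leaving $S$ contributes to the joint weight the factor
\[
e^{Q_{kl}}\,e^{-2\max(Q_{kl},0)}=e^{-|Q_{kl}|},
\]
which is also invariant. So the law of $(q,q')$, restricted to the event that the cluster of $i$ is $S$, is invariant. The product $D(\Lambda_i)D(\Lambda_j)$ changes sign, and we conclude by summing over $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
Since $|D(\Lambda_j)|\le L$, Lemma \ref{lem4c} gives
\begin{equation}\label{4.4}
2T\,\frac{\partial^2p_T}{\partial\la^2}=\E\big[(N-N')^2\big]\le TL\sum_j\Pp(0\leftrightarrow j).
\end{equation}
We will show that for $L$ large the last sum is bounded uniformly in $T$. Then $\partial^2p_T/\partial\la^2$ is bounded in the neighborhood where \eqref{4.1} holds, and the theorem follows as $T\to\infty$.

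Call a bond \emph{short} if it joins adjacent cells, and \emph{long} otherwise. We claim that there is $r<1$, independent of $L$, such that
\begin{equation}\label{4.5}
\Pp(m\text{ given short bonds are all open})\le3r^m .
\end{equation}
By \eqref{2.0}, the number of free points among the $m$ corresponding endpoints dominates a binomial variable with parameters $m$ and $c_1$, where $c_1>0$ is locally uniform. It is therefore at least $c_1m/2$, except with probability $e^{-c_1m/8}$. By Lemma \ref{lem4a}, the sum of the $Y_j$ over the cells touching these endpoints is at most $K_1m$, except with probability $e^{-m}$. In that case at most $c_1m/4$ of the endpoints touch a cell with $Y_j>8K_1/c_1$. By Lemma \ref{lem4b}, at least $c_1m/4$ of the bonds then have a free endpoint and $|Q_{ij}|\le K_2$. Given $(q,q')$ they are closed independently, each with probability at least $e^{-2K_2}$. This proves \eqref{4.5}.

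Consider now a self-avoiding path with $m$ short bonds and $k$ long bonds $\{i_l,j_l\}$. Given $(q,q')$, a long bond is open with probability at most $2|Q_{ij}|$. So the path is open with probability at most
\[
\E\Big[\mathbf 1_{\text{its short bonds are open}}\prod_{l=1}^kY_{i_l}Y_{j_l}\Big]\ \prod_{l=1}^k2\eps_L|i_l-j_l|^{\al-2}.
\]
Each cell belongs to at most two of the long bonds, and $Y^4\le Ce^{Y/2}$. By Cauchy--Schwarz, \eqref{4.5} and Lemma \ref{lem4a}, the expectation is at most $\sqrt3\,r^{m/2}K^k$.

The long bonds split the path into $k+1$ runs of short bonds, possibly empty. Given its starting cell, a run is determined by its length and its direction. Since $\sum_{n\ge2}n^{\al-2}<\infty$, summing over all paths from $0$ gives
\[
\sum_j\Pp(0\leftrightarrow j)\le\sqrt3\,\sum_{k\ge0}(K\eps_L)^k\Big(\frac2{1-\sqrt r}\Big)^{k+1}.
\]
As $K$ and $r$ do not depend on $L$, the series converges for $L$ large. The theorem is proved.\qed

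\subsection{The exponent of the fluctuations}
We next show that the exponent in Proposition \ref{prop2} is attained.

\begin{thm}\label{thm4b}
Let $(\beta_c,\la_c)$ be a critical point and $h_0>0$. Let $V(L)$ be the supremum of the variance of $N([0,L])$ over the homogeneous states at $(\beta_c,\la)$, $|\la-\la_c|\le h_0$. Then $V(L)\le KL^{2-\al}$ for $L\ge1$, and
\[
\limsup_{L\to\infty}\frac{\log V(L)}{\log L}=2-\al .
\]
\end{thm}

\begin{proof}
The upper bound is \eqref{2.5}. Suppose by contradiction that $V(L)\le K(1+L)^{2\zeta}$ with $\zeta<1-\al/2$. We may assume $\zeta>1-\al$.

Let $q,q'$ be independent, with homogeneous laws at $\la_c+h$ and $\la_c-h$ whose densities differ by $\Delta=\omega(h)$. We only need to consider those $h$ for which $\Delta>0$. For any interval $I$,
\begin{equation}\label{4.6}
\E\big[(D(I)-\Delta|I|)^2\big]\le K(1+|I|)^{2\zeta}.
\end{equation}
Given $\Gamma\ge1$, define $L$ by $\Delta L=\Gamma L^\zeta$. At a critical point $\Delta\to0$ as $h\to0$, so $L\to\infty$.

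Let $I=[0,L)$, and let $Q$ be the coupling between $I$ and $\R\setminus I$. When $0$ and $L$ are free, the contribution of $w$ to $Q$ is bounded. For the contribution of $J$ we use \eqref{4.3} on both sides of $I$. By \eqref{4.6}, its mean absolute value is at most
\begin{align*}
&K\int_0^\infty\!\!\int_0^\infty J''(x+y)\big[(1+x\wedge L)^\zeta+\Delta(x\wedge L)\big]\big[(1+y)^\zeta+\Delta y\big]dx\,dy\\
&\qquad\le K\big(1+\Delta L^{\zeta+\al-1}+\Delta^2L^\al\big)\le K\big(1+2\Gamma^2L^{2\zeta-2+\al}\big).
\end{align*}
The term containing $\Gamma$ vanishes as $h\to0$. By \eqref{2.0} and \eqref{4.6} there are therefore $K_1$ and $c_2>0$, independent of $\Gamma$, such that for $\Gamma$ large and then $h$ small the event
\[
\big\{0\text{ and }L\text{ are free},\ \ |Q|\le K_1,\ \ 0<D(I)<2\Delta L\big\}
\]
has probability at least $c_2$.

Exchanging the replicas in $I$ maps this event into $\{D(I)<0\}$. By the DLR equations it multiplies the density by $e^{-2Q-2hD(I)}$. Using \eqref{4.6} again,
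\[
c_2\,e^{-2K_1-4h\Delta L}\le\Pp(D(I)<0)\le K\Gamma^{-2}.
\]
If $\Gamma$ is fixed large enough, this forces $h\Delta L\ge1$ for all small $h$. By the definition of $L$, it follows that $\omega(h)=O(h^{(1-\zeta)/\zeta})$. Since $(1-\zeta)/\zeta>\al/(2-\al)$, this contradicts Theorem \ref{thm4}.
\end{proof}

\section{Existence of the critical point}\label{sec5}

\begin{thm}\label{thm5}
There is an open dense set $\mathcal U\subset\cB$, containing all $u$ for which $v$ is smooth, such that for $u\in\mathcal U$ there is a point $(\beta_c,\la_c)$, $0<\beta_c<\infty$, with the following properties.
\begin{itemize}
\item[(i)] For every $\beta>\beta_c$ there is a coexistence point $(\beta,\la)$, and $(\beta_c,\la_c)$ is a limit of such points. In particular \eqref{1.3} holds there.
\item[(ii)] Every number between $\rho^-(\beta_c,\la_c)$ and $\rho^+(\beta_c,\la_c)$ is the density of a homogeneous state at $(\beta_c,\la_c)$.
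\item[(iii)] For $u$ in a dense $G_\delta$ subset of $\mathcal U$, $(\beta_c,\la_c)$ is a critical point.
\end{itemize}
\end{thm}

\subsection{The endpoint of coexistence}
We must prevent the coexistence points from escaping to infinite temperature or to close packing. In Appendix \ref{appA} we prove:

\begin{lemma}\label{lem5a}
Let $v$ be smooth and $\beta_2>0$. There are $\beta_0\in(0,\beta_2)$ and $\la_1<\la_2$ such that $\omega(h)=O(h)$ at every point with $0<\beta\le\beta_2$ which satisfies $\beta\le\beta_0$, or $\la\le\la_1$, or $\la\ge\la_2$.
\end{lemma}

\begin{proof}[Proof of (i) and (ii)]
Let $u_0$ give a smooth potential. Take $\beta_1$ from Theorem \ref{thm3} with $\eps=\rho_*/2$, and apply Lemma \ref{lem5a} with $\beta_2=\beta_1+1$. By \eqref{2.1b} we can enlarge $[\la_1,\la_2]$ so that it contains the values of $\la$ given by Theorem \ref{thm3}, for $\beta\in[\beta_1,\beta_2]$ and $u$ near $u_0$.

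Consider the three sides $\beta=\beta_0$, $\la=\la_1$ and $\la=\la_2$ of the rectangle $[\beta_0,\beta_2]\times[\la_1,\la_2]$. By Theorem \ref{thm4} and compactness, for $u$ in an open neighborhood of $u_0$ there are no coexistence points on or near these sides. Let $\mathcal U$ be the union of these neighborhoods. It is dense, because the $C^2$ functions with compact support are dense in $\cB$.

For such a $u$, let $\beta_c$ be the supremum of the $\beta\in[\beta_0,\beta_2]$ for which $\{\beta\}\times[\la_1,\la_2]$ contains no coexistence point. Then $\beta_0\le\beta_c\le\beta_1$. There is a coexistence point in the rectangle for each $\beta\in(\beta_c,\beta_2]$, and Theorem \ref{thm3} covers $\beta>\beta_2$. As $\beta\downarrow\beta_c$ these points accumulate at some $(\beta_c,\la_c)$ with $\la_1<\la_c<\la_2$. This proves (i).

Let $\rho^-(\beta_c,\la_c)<\rho<\rho^+(\beta_c,\la_c)$. There are $\beta_n\to\beta_c$ such that $p(\beta_n,\cdot)$ is differentiable on $[\la_1,\la_2]$. These convex functions converge to $p(\beta_c,\cdot)$, so for $n$ large their derivative equals $\rho$ at some $\la_n$, and $\la_n\to\la_c$. The periodic states at $(\beta_n,\la_n)$ are homogeneous with density $\rho$. By Proposition \ref{prop2} the same holds for their limit points. The densities $\rho^\pm$ were treated in Section \ref{sec2}, so (ii) is proved.
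\end{proof}

\subsection{A phase rule for pair potentials}
Let $F_m$ be the set of $u\in\cB$ such that, at some $(\beta,\la)\in[1/m,m]\times[-m,m]$, there are four homogeneous states whose densities differ pairwise by at least $1/m$. By compactness and Proposition \ref{prop2}, $F_m$ is closed. By (ii), if $(\beta_c,\la_c)$ is not a critical point, then $u\in F_m$ for some $m$. Thus (iii) follows from Baire's theorem and the next proposition.

\begin{prop}\label{prop5}
Each $F_m$ has empty interior.
\end{prop}

Four densities are separated by the functions $\rho,\rho^2,\rho^3$. The difficulty is to obtain $\rho^3$ from a pair observable. For $f$ continuous with compact support, let
\[
O_2(f)=\sum_{x\in[0,1),\ y>x}f(y-x),\qquad
O_3(f)=\sum_{x\in[0,1),\ y>x}\ \sum_{z\ne x,y}f(y-x)f(|z-x|)f(|z-y|),
\]
where $x,y,z$ range over $q$. Let $\pi_\nu(f)$ and $\tau_\nu(f)$ be their expectations under $\nu$. In Appendix \ref{appB} we prove:

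\begin{lemma}\label{lem5b}
Fix $u_0$, $m$, and a continuous $\psi$ with compact support. Let $\psi_k(r)=\psi(r)\cos kr$ and
\begin{equation}\label{5.1}
u=u_0+t_1\psi^2+t_2\psi_k,\qquad|t_1|,|t_2|\le1 .
\end{equation}
Let $\nu$ be a DLR measure for $u$ at $(\beta,\la)\in[1/m,m]\times[-m,m]$, and let $s=\beta t_2$. Then
\[
\Big|\pi_\nu(\psi_k)+\frac s2\,\pi_\nu(\psi^2)-\frac{s^2}4\,\tau_\nu(\psi)\Big|\le K|s|^3+o(1),
\]
where $K$ depends only on $u_0,m,\psi$, and $o(1)\to0$ as $k\to\infty$, uniformly in $\nu,\beta,\la,t_1,t_2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop5}]
Suppose that $F_m$ contains a ball with center $u_0$. Let $\psi(r)=\max\{1-r/\ell,0\}$. Consider the homogeneous states with $u$ in the ball and $(\beta,\la)\in[1/m,m]\times[-m,m]$. By \eqref{2.5}, the measure $\ell^{-1}\sum_{x\in q}\delta_{x/\ell}$ converges in probability to $\rho\,dx$ as $\ell\to\infty$, uniformly over these states. Its mass on bounded sets is bounded. Averaging over translations in $[0,\ell]$ we obtain, uniformly,
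\begin{equation}\label{5.2}
\pi_\nu(\psi^2)=a_2\ell\,(\rho^2+o(1)),\qquad\tau_\nu(\psi)=a_3\ell^2(\rho^3+o(1)),
\end{equation}
with numerical constants $a_2,a_3>0$.

Four points $(\rho,\rho^2,\rho^3)$, whose values $\rho\in[0,1]$ differ pairwise by at least $1/m$, are affinely independent. There is $\eta=\eta(m)>0$ such that they remain so when each is moved by at most $\eta$. We choose first $\ell$ large, then $t>0$ small, and then $k$ large. For $(t_1,t_2)\in(t,2t)^2$ the potential \eqref{5.1} lies in the ball, because $\|\psi_k\|\le\|\psi\|$. By Lemma \ref{lem5b} and \eqref{5.2}, for each of its homogeneous states considered above the vector
\[
\Big(\rho,\ \frac{\pi_\nu(\psi^2)}{a_2\ell},\ \frac{4\pi_\nu(\psi_k)+2s\,\pi_\nu(\psi^2)}{s^2a_3\ell^2}\Big)
\]
is within $\eta$ of $(\rho,\rho^2,\rho^3)$. Hence, for every $(t_1,t_2)\in(t,2t)^2$, there is $(\beta,\la)$ with four states whose vectors $(\rho,\pi_\nu(\psi^2),\pi_\nu(\psi_k))$ are affinely independent.

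The pressure is a convex function of $(\beta,\la,\beta t_1,\beta t_2)\in\R^4$, and the four states are tangent to it. Its subdifferential at such a point therefore has dimension at least $3$. We now use the following theorem, \cite{AK,AAC}: for a convex function on $\R^n$, the set of points where the subdifferential has dimension at least $j$ has $\sigma$-finite $(n-j)$-dimensional Hausdorff measure. In our case this set has dimension at most $1$. Yet its image under the smooth map $(\beta,\la,\beta t_1,\beta t_2)\mapsto(t_1,t_2)$, $\beta>0$, contains a square. This contradiction proves the proposition, and with it Theorem \ref{thm5}.
\end{proof}

\appendix

\section{}\label{appA}

Here we prove Lemma \ref{lem5a}. The potential is stable and $\int|e^{-\beta v}-1|$ is finite, both uniformly in $\beta\le\beta_2$. By the convergence of the Mayer series, \cite[Chapter 4]{Ru}, there is $\la_1$ such that $p$ is analytic in $\la$ for $\la<\la_1+1$ and $\beta\le\beta_2$.

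We will find $C_1$, depending on $v$, such that $\partial p/\partial\la$ is locally Lipschitz in $\la$ wherever $p>C_1\beta$. By \eqref{2.1} this condition holds for $\la\ge\la_2$, $\beta\le\beta_2$, and for $\la\ge\la_1$, $\beta\le\beta_0$, if $\la_2$ is large and $\beta_0$ is small. The lemma then follows.

Describe $n+1$ particles by their gap lengths $y_1,\dots,y_n\ge1$. The energy is $H_n=\sum_Iv(y_I)$, where $I$ ranges over the intervals of $\{1,\dots,n\}$ and $y_I=\sum_{i\in I}y_i\ge|I|$. For $P>0$ let
\[
e^{nG_n(P)}=\int e^{-P\sum y_i-\beta H_n}\,dy .
\]
The sequence $nG_n$ is additive up to errors $O(n^\al)$, so $G_n$ has a limit $G$. This limit is convex and its slope is at most $-1$. Moreover
\[
\int_0^\infty e^{-PL}Z_L\,dL=\frac1P+\frac{e^\la}{P^2}\Big(1+\sum_{n\ge1}e^{n[\la+G_n(P)]}\Big).
\]
Comparing the values of $P$ for which the two sides converge, we get $G(p(\beta,\la))=-\la$. It is thus enough to show that $G'$ is locally Lipschitz for $P>C_1\beta$.

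Put $y_i=1+r_i^2$, $r_i>0$. The Hessian of $H_n$ in the variables $r_i$, evaluated on a vector $z$, is
\[
\sum_I\Big[4v''(y_I)\Big(\sum_{i\in I}r_iz_i\Big)^2+2v'(y_I)\sum_{i\in I}z_i^2\Big].
\]
We have $(\sum_Ir_iz_i)^2\le y_I\sum_Iz_i^2$ and $y|v''(y)|+|v'(y)|=O(y^{\al-3})$. Each index belongs to at most $l$ intervals of size $l$, and $\sum_ll^{\al-2}<\infty$. So the Hessian is bounded in absolute value by $C_1|z|^2$, for some $C_1$ independent of $n$.

In the variables $r_i$ the density is proportional to $e^{-U}$, with $U=\sum_i(Pr_i^2-\log r_i)+\beta H_n$. For $P>C_1\beta$ the Hessian of $U$ is at least $P$. On a convex domain the Brascamp--Lieb inequality, \cite{BL}, then gives $\mathrm{Var}f\le P^{-1}\E|\nabla f|^2$. Taking $f=\sum_ir_i^2$ we obtain
\[
0\le G_n''\le\frac4P\,|G_n'| .
\]
The $G_n$ are convex and convergent, so $G_n'$ is locally bounded, uniformly in $n$. Hence $G'$ exists and is locally Lipschitz for $P>C_1\beta$.\qed

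\section{}\label{appB}

Here we prove Lemma \ref{lem5b}. Let $\psi$ vanish beyond $\ell$, and condition on the configuration outside $\Lambda=[-\ell-1,2\ell+2]$. Let $\mu$ be the conditional law of $\nu$. Let $\mu_0$ be the Gibbs measure in $\Lambda$ for $u_0+t_1\psi^2$, with the same boundary condition. Then $\mu$ is proportional to $e^{-s\Psi}\mu_0$, where $\Psi$ is the sum of $\psi_k(|x-y|)$ over the pairs with at least one particle in $\Lambda$. Write $O=O_2(\psi_k)$, $O_2=O_2(\psi^2)$ and $O_3=O_3(\psi)$. These variables and $\Psi$ are bounded uniformly in $k$.

Consider the $\mu_0$-expectation of a product of at most three of them, and expand the cosines into exponentials. We obtain a bounded number of integrals
\[
\int f(x_1,\dots,x_n)\,e^{ik\sum_jm_jx_j}\,dx,\qquad m_j\in\mathbb Z,
\]
over the ordered positions of the particles in $\Lambda$, each multiplied by a phase.

The functions $f$ do not depend on $k$. They are bounded and equicontinuous on the domain allowed by the hard core. This domain depends on the boundary condition only through the two endpoints of the interval available to the particles. So, as the boundary condition and the parameters vary, the $f$ form a relatively compact family in $L^1$. By the Riemann--Lebesgue lemma, the integrals with some $m_j\ne0$ tend to $0$ uniformly. In the remaining terms, every particle of $\Lambda$ belongs to an even number of the oscillating pairs.

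A pair $\{x,y\}$ in $O$ lies in $\Lambda$, together with all the particles within distance $\ell$ of it. It can be compensated by one other pair only if that pair is $\{x,y\}$ itself, and the two cosines then average to $1/2$. It can be compensated by two pairs only if these are $\{x,z\}$ and $\{z,y\}$, in either order, and the three cosines then average to $1/4$. Thus, up to errors $o(1)$,
\[
\mu_0(O)=\mu_0(\Psi)=\mu_0(O_2\Psi)=0,\qquad\mu_0(O\Psi)=\tfrac12\mu_0(O_2),\qquad\mu_0(O\Psi^2)=\tfrac12\mu_0(O_3).
\]
Expanding $e^{-s\Psi}$ in powers of $s$, we get
\begin{gather*}
\Big|\mu(O)+\frac s2\mu_0(O_2)-\frac{s^2}4\mu_0(O_3)\Big|\le K|s|^3+o(1),\\
|\mu(O_2)-\mu_0(O_2)|\le Ks^2+o(1),\qquad|\mu(O_3)-\mu_0(O_3)|\le K|s| .
\end{gather*}
We may therefore replace $\mu_0$ by $\mu$ in the first line. Integrating over the boundary condition proves the lemma.\qed

\end{document}
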